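\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[A Short Proof of the Bressoud Style Identities]{A Short Proof of the Bressoud Style Identities \\ for Regular Partitions and Overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Kur\c{s}ung\"oz found a family of identities which includes those of Gordon and Bressoud,
their overpartition analogues, and companions to them.
We prove the whole family at once from Jacobi's triple product identity.
Rounding the frequencies turns the congruence conditions into inequalities,
and one reflection of a bilateral sum gives the recurrence and its boundary conditions.
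In one boundary case the identity as first printed is false, and we correct it.
\end{abstract}

\maketitle

\section{Introduction}
\label{secIntro}

The Rogers-Ramanujan identities \cite{RR} equate partitions restricted by the differences
between their parts with partitions restricted by congruences modulo 5.
Gordon \cite{Gordon} extended them to every odd modulus.
Below, $f_i$ is the number of times $i$ is used as a part.

\begin{theorem}[Gordon]
\label{thGordon}
  For $k \geq 2$ and $1 \leq a \leq k$, the partitions of $n$ with $f_1 < a$ and
  $f_i + f_{i+1} < k$ for all $i$ are as many as the partitions of $n$
  with no part $\equiv 0, \pm a \pmod{2k+1}$.
\end{theorem}

Bressoud \cite{Br79} reached the even moduli by adding a parity condition.

\begin{theorem}[Bressoud]
\label{thBressoud}
  If $a < k$, Theorem \ref{thGordon} remains true with the modulus $2k$,
  provided that the partitions of the first kind are also required to satisfy
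  $if_i + (i+1)f_{i+1} \equiv a-1 \pmod 2$ whenever $f_i + f_{i+1} = k-1$.
\end{theorem}

Both theorems have analogues for the overpartitions of Corteel and Lovejoy \cite{CL}.
They are due to Lovejoy \cite{Lovejoy}, to Corteel, Lovejoy and Mallet \cite{CLM},
and in general to Chen, Sang and Shi \cite{CSS1, CSS2}.
Kur\c{s}ung\"oz \cite{Kur} placed all of these in one theorem,
where parity is replaced by a condition modulo $d$,
and a shift $s$ in this condition produces companion identities.
His proof uses two series for each value of $s$,
eight functional equations between their terms,
and a separate computation to reach the products.
It is the only proof of the full theorem that we know of.
For regular partitions with $d = 2$ and $s = 1$, the companions also appear as the ghost series of
Kanade, Lepowsky, Russell and Sills \cite{KLRS},
and Dousse, Jouhet and Konan \cite{DJK1} deduced them combinatorially from Theorem \ref{thBressoud}.
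Related series are studied in \cite{KKR}.

We give a shorter proof of Kur\c{s}ung\"oz's theorem (Theorem \ref{thMain}),
which assumes none of the results above.
It rests on two observations.
First, the conditions modulo $d$ amount to Gordon's inequality for frequencies
that have been rounded up to suitable residue classes.
The shift $s$ then needs no series of its own.
Second, the series that remains can be summed over all integers,
and its summand is odd under a reflection.
This symmetry replaces the functional equations,
and it treats partitions and overpartitions in the same lines.

The series itself is not new, nor is the plan of starting from the products
and iterating a recurrence until only $1$ is left.
That plan is the ``motivated proof'' of Andrews and Baxter \cite{AB},
a relative of the proofs in \cite{RR} and \cite{An66}.
It was carried out for Theorem \ref{thGordon} by Lepowsky and Zhu \cite{LZ},
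and for Theorem \ref{thBressoud} in \cite{KLRS}.
Our series is a bilateral form of theirs, and of the series in \cite{Kur} with $s = 0$ and $x = q^j$.
Reflecting a bilateral sum whose parameter is a power of $q$ is also a known device;
see \cite{DJK2} for its use with Bailey pairs.

One qualification is necessary.
For overpartitions with $d = 2$, $s = 1$ and $a = k$,
the identity printed in \cite{Kur} uses a counter outside the range in which it was defined,
and it is false when the definition is extended in the evident way.
We prove every other case as stated there, and the correct identity in this case.

Section \ref{secPrelim} fixes the notation, and Section \ref{secMain} contains the proof.
Section \ref{secFuture} gives the counterexample, compares the proof with earlier ones,
and records a consequence of the rounding.

\section{Preliminaries}
\label{secPrelim}

An overpartition is a partition in which one copy of each part size may carry an overline.
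We let $f_i$ count the non-overlined parts equal to $i$, and $e_i \in \{0, 1\}$ the overlined ones.
A parameter $t$ separates the two settings:
$t = 0$ means that we count regular partitions, and $t = 1$ that we count overpartitions.
Thus $0 \leq e_i \leq t$, and the word \emph{partition} will cover both.
The sum of the parts of $\lambda$ is $\vert\lambda\vert$.

Throughout, $k$, $a$, $d$, $s$ are integers with
\[
  k \geq 2, \qquad 1 \leq a \leq k, \qquad 1 \leq d \leq k, \qquad 0 \leq s \leq d-1,
\]
and we put
\[
  K = k+1-d \geq 1, \qquad M = 2k+2-d-t = 2K+d-t.
\]

\begin{defn}
\label{defB}
  Let $\rho(i) = \sum_{j=1}^{i} (-1)^j e_j$.
  Then $B(n)$ is the number of partitions of $n$ such that $f_1 < a$ and, for every $i \geq 1$,
  \begin{itemize}
    \item $f_i + e_i + f_{i+1} < k$, and
    \item if $f_i + e_i + f_{i+1} = k - \delta$ with $1 \leq \delta \leq d-1$, then
      \[
        a+s-1-f_{\mathrm{odd}}-\rho(i) \equiv 0, 1, \ldots, \text{ or } \delta-1 \pmod d.
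      \]
  \end{itemize}
  Here $f_{\mathrm{odd}}$ is $f_i + e_i$ for odd $i$, and $f_{i+1}$ for even $i$.
\end{defn}

We compute with formal Laurent series in $q$ over $\mathbb{Q}$.
As usual, $(z; q)_j = \prod_{i=0}^{j-1}(1-zq^i)$ for $0 \leq j \leq \infty$,
and several arguments before the semicolon denote a product of such symbols.
For any integer $c$, Jacobi's triple product identity \cite[Theorem 2.8]{Andrews-book} gives
\begin{equation}
\label{eqJTP}
  P(c) := \frac{(-tq; q)_\infty \, (q^c, q^{M-c}, q^M; q^M)_\infty}{(q; q)_\infty}
  = \frac{(-tq; q)_\infty}{(q; q)_\infty} \sum_{n \in \mathbb{Z}} (-1)^n q^{Mn(n+1)/2 - cn}.
\end{equation}

\begin{defn}
\label{defA}
  For $0 < c < M$, let $A_c(n)$ be the coefficient of $q^n$ in $P(c)$.
\end{defn}

If $2c \neq M$, the product shows that $A_c(n)$ counts the partitions of $n$
with no non-overlined part $\equiv 0, \pm c \pmod M$.
If $2c = M$ and $t = 1$, it counts the overpartitions of $n$ with no part divisible by $c$, because
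\[
  (q^c, q^c, q^{2c}; q^{2c})_\infty
  = (q^c; q^c)_\infty \frac{(q^c; q^c)_\infty}{(q^{2c}; q^{2c})_\infty}
  = \frac{(q^c; q^c)_\infty}{(-q^c; q^c)_\infty}.
\]
If $2c = M$ and $t = 0$, no interpretation is given in \cite{Kur}, and the product serves as the definition.
So $A_c(n)$ and $B(n)$ are ${}_dA_{k,c}(n)$ and ${}_dB^s_{k,a}(n)$ of \cite{Kur} when $t = 0$,
and ${}_d\overline{A}_{k,c}(n)$ and ${}_d\overline{B}{}^s_{k,a}(n)$ when $t = 1$.
All counters vanish for $n < 0$.

\begin{defn}
\label{defRound}
  Let $b(f, c)$ be the least integer greater than $f$ that is congruent to $c$ modulo $d$.
  To a partition we attach the integers
  \begin{equation}
  \label{eqCaps}
    c_1 = a+s, \qquad b_i = b(f_i, c_i), \qquad c_{i+1} = k+1-b_i-e_i \qquad (i \geq 1).
  \end{equation}
\end{defn}

Note that $f < c$ if and only if $b(f, c) \leq c$, and that $b(f, c) = c$ for $c-d \leq f < c$.
As an example, take $k = 4$, $a = 3$, $d = 2$, $s = 0$.
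The overpartition $3 + \overline{2} + 2 + 1$ has $(b_1, b_2, b_3) = (3, 2, 2)$
and $(c_1, c_2, c_3, c_4) = (3, 2, 2, 3)$.

\section{Main Results}
\label{secMain}

\begin{lemma}
\label{lemmaRound}
  A partition is counted by $B$ if and only if $f_1 < a$ and $f_{i+1} < c_{i+1}$ for all $i \geq 1$.
\end{lemma}
\begin{proof}
  Put $\delta_i = k-f_i-e_i-f_{i+1}$.
  The two conditions at $i$ in Definition \ref{defB} together say that
  the least non-negative residue of $a+s-1-f_{\mathrm{odd}}-\rho(i)$ modulo $d$ is less than $\delta_i$.
  Indeed, this fails when $\delta_i \leq 0$ and is automatic when $\delta_i \geq d$.

  Let $r_i = b_i-1-f_i$, which is the least non-negative residue of $c_i-1-f_i$.
  By \eqref{eqCaps} we have $c_{i+2} \equiv c_i+e_i-e_{i+1} \pmod d$,
  so $c_i \equiv a+s-\rho(i-1)$ for odd $i$.
  Also $f_{\mathrm{odd}} + \rho(i) = f_i + \rho(i-1)$ for odd $i$.
  Hence the residue in question is $r_i$ for odd $i$, and $r_{i+1}$ for even $i$.
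  Now
  \[
    \delta_i - 1 - r_i - r_{i+1} = c_{i+1} - b_{i+1}
  \]
  is a multiple of $d$, while $0 \leq r_i, r_{i+1} < d$.
  So each of $r_i < \delta_i$ and $r_{i+1} < \delta_i$ is equivalent to $b_{i+1} \leq c_{i+1}$,
  that is, to $f_{i+1} < c_{i+1}$.
\end{proof}

For integers $j \geq 0$ and $m$, $n$, $c$, define
\begin{gather*}
  \phi(m) = \frac{1-q^{dm}}{1+tq^m}, \qquad
  u_j(n) = (-1)^n q^{Mn(n+1)/2 + jKn} \prod_{i=1}^{j} \phi(n+i), \\
  C_j = \frac{(-tq; q)_\infty}{(q^{j+1}; q)_\infty \, (q^d; q^d)_j}, \qquad
  H_j(c) = C_j \sum_{n \in \mathbb{Z}} u_j(n) \, q^{-cn}.
\end{gather*}
The sum converges formally because $M > 0$, and $H_0(c) = P(c)$ by \eqref{eqJTP}.
We abbreviate
\[
  R_j(c) = H_{j+1}(k+1-c) + t q^{j+1} H_{j+1}(k-c).
\]

\begin{lemma}
\label{lemmaSeries}
  Let $j \geq 0$ and $y = q^{j+1}$. For all integers $c$,
  \begin{align}
  \label{eqOdd}
    H_j(-c) & = -y^{-c} H_j(c), \qquad \text{and in particular } H_j(0) = 0, \\
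  \label{eqRec}
    H_j(c) - H_j(c-d) & = y^{c-d} \, \frac{1-y^d}{1-y} \, R_j(c).
  \end{align}
  Moreover,
  \begin{equation}
  \label{eqLimit}
    H_j(c) \in 1 + y \, \mathbb{Q}[[q]] \qquad \text{if } 1 \leq c \leq k+1-t.
  \end{equation}
\end{lemma}
\begin{proof}
  Replace $n$ by $-n-j-1$ in $u_j(n)$, and let $\sigma = (n+1) + \cdots + (n+j)$.
  The sign $(-1)^n$ is multiplied by $(-1)^{j+1}$, and the power of $q$ by $q^{(M-2K)\sigma}$.
  The numbers $n+1, \ldots, n+j$ go to their negatives, and $\phi(-m) = -q^{(t-d)m}\phi(m)$,
  so the product is multiplied by $(-1)^j q^{(t-d)\sigma}$.
  Since $M - 2K = d-t$, we obtain
  \begin{equation}
  \label{eqReflect}
    u_j(-n-j-1) = -u_j(n).
  \end{equation}
  Therefore
  \[
    H_j(c) = -C_j \sum_{n \in \mathbb{Z}} u_j(n) \, q^{c(n+j+1)},
  \]
  which is \eqref{eqOdd}.
  Use this form for both terms on the left of \eqref{eqRec}. Then
  \begin{align*}
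    H_j(c) - H_j(c-d)
    & = C_j \, y^{c-d} \sum_{n \in \mathbb{Z}} u_j(n) \, q^{(c-d)n} \big(1 - q^{d(n+j+1)}\big) \\
    & = C_j \, y^{c-d} \sum_{n \in \mathbb{Z}} u_{j+1}(n) \, q^{-(k+1-c)n} (1 + tyq^n),
  \end{align*}
  by the definition of $u_{j+1}$.
  This is \eqref{eqRec}, as $C_j / C_{j+1} = (1-y^d)/(1-y)$.

  Finally, $\phi(0) = 0$ gives $u_j(n) = 0$ for $-j \leq n \leq -1$, so by \eqref{eqReflect}
  \begin{equation}
  \label{eqFolded}
    H_j(c) = C_j \sum_{n \geq 0} u_j(n) \big( q^{-cn} - q^{c(n+j+1)} \big).
  \end{equation}
  If $1 \leq c \leq k+1-t$, then $M - c \geq K$,
  and a term with $n \geq 1$ has order at least $(M-c+jK)n \geq j+1$.
  The term $n = 0$ contributes $(1-y^c)(-ty; q)_\infty / (y; q)_\infty$, which proves \eqref{eqLimit}.
\end{proof}

\begin{cor}
\label{corExpand}
  If $c \geq 0$ and $d \mid 2c$, then, with $y = q^{j+1}$,
  \[
    H_j(c) = \sum_{0 \leq f < c} y^f R_j\big(b(f, c)\big).
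  \]
\end{cor}
\begin{proof}
  For $c = 0$ both sides vanish.
  For $c = d/2$, equations \eqref{eqOdd} and \eqref{eqRec} give
  \[
    (1+y^c) H_j(c) = \frac{1-y^{2c}}{1-y} R_j(c),
  \]
  and we cancel $1+y^c$.
  For $c \geq d$, passing from $c-d$ to $c$ adds $(y^{c-d} + \cdots + y^{c-1}) R_j(c)$ to the right side,
  and by \eqref{eqRec} it adds the same to the left side.
\end{proof}

From here on we assume that
\begin{equation}
\label{eqHyp}
  d \mid 2(a+s), \qquad d \mid 2(k+1), \qquad d \mid 2t.
\end{equation}
These are the hypotheses of \cite{Kur}.
For $t = 0$ the last one is empty, and for $t = 1$ the three together say that $d = 1$ or $d = 2$.

\begin{prop}
\label{propGenFunc}
  If $a+s \leq k+1-t$, then
  \[
    \sum_{n \geq 0} B(n) q^n = \sum_{0 \leq f < a} q^f R_0\big(b(f, a+s)\big).
  \]
\end{prop}
\begin{proof}
  For $j \geq 1$ let
  \[
    \Sigma_j = \sum_{\lambda} q^{\vert\lambda\vert} H_j(c_{j+1}),
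  \]
  where $\lambda$ runs over the finitely many partitions with all parts at most $j$,
  with $f_1 < a$, and with $f_i < c_i$ for $2 \leq i \leq j$.
  The right side of the proposition is $\Sigma_1$.

  For such a $\lambda$, induction on $i \leq j$ gives $1 \leq b_i \leq c_i \leq k+1-t$
  and $0 \leq c_{i+1} \leq k$.
  By \eqref{eqCaps} and \eqref{eqHyp}, $d$ divides every $2c_i$.
  So Corollary \ref{corExpand} applies to $H_j(c_{j+1})$.
  It expands this series over all choices of $0 \leq f_{j+1} < c_{j+1}$ and $0 \leq e_{j+1} \leq t$,
  each choice contributing $q^{(j+1)(f_{j+1}+e_{j+1})} H_{j+1}(c_{j+2})$.
  Hence $\Sigma_j = \Sigma_{j+1}$.

  By \eqref{eqOdd} and \eqref{eqLimit}, $\Sigma_j$ is congruent modulo $q^{j+1}$
  to the sum of $q^{\vert\lambda\vert}$ over those $\lambda$ with $c_{j+1} > 0$.
  This inequality is the condition $f_{j+1} < c_{j+1}$.
  The later conditions of Lemma \ref{lemmaRound} hold automatically,
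  since $f_i = e_i = 0$ gives $c_{i+1} \geq k+1-d > 0$.
  Thus $\Sigma_1 = \Sigma_j \equiv \sum_n B(n) q^n \pmod{q^{j+1}}$ for every $j$.
\end{proof}

\begin{theorem}
\label{thMain}
  Assume \eqref{eqHyp}, and let $c = a+s$. The following hold for all $n \geq 0$.
  \begin{enumerate}
    \item[(i)] If $s = 0$, then $B(n) = A_a(n)$.
    \item[(ii)] If $s \neq 0$ and $c \leq k+1-t$, then
      \begin{align*}
        B(n) - B(n-d) = {} & A_c(n) - A_c(n-d+s) \\
        & + \begin{cases}
              A_{c-d}(n-d+s) - A_{c-d}(n-d) & \text{if } d < c, \\
              0 & \text{if } d = c, \\
              A_{d-c}(n-c) - A_{d-c}(n-a) & \text{if } d > c.
            \end{cases}
      \end{align*}
    \item[(iii)] If $c > k+1-t$, then $B(n) = A_{c-d}(n)$.
  \end{enumerate}
\end{theorem}

Parts (i) and (ii) are the identities of \cite{Kur}.
For $t = 0$, the number $2(c-k-1)$ is a multiple of $d$ smaller than $2d$,
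so (iii) occurs exactly when $2c = 2k+2+d$. That case is excluded in \cite{Kur}.
For $t = 1$, (iii) occurs exactly when $(d, s, a) = (2, 1, k)$,
which is the case that needs correction.

\begin{proof}
  Let $c \leq k+1-t$. Compare Proposition \ref{propGenFunc} with Corollary \ref{corExpand} at $j = 0$.
  The two sums differ by the terms with $a \leq f < c$, and there $b(f, c) = c$ because $s < d$. So
  \[
    \sum_{n \geq 0} B(n) q^n = P(c) - \frac{q^a - q^c}{1-q} \, R_0(c).
  \]
  For $s = 0$ this is (i). In general, eliminating $R_0(c)$ by \eqref{eqRec} gives
  \[
    (1-q^d) \sum_{n \geq 0} B(n) q^n = (1-q^{d-s}) P(c) + (q^{d-s} - q^d) P(c-d).
  \]
  By \eqref{eqOdd}, the last term is $0$ if $d = c$, and it equals $(q^c - q^a) P(d-c)$ if $d > c$.
  Comparing coefficients proves (ii).

  Now let $c > k+1-t$, so that $c \geq k+1$ and $1 \leq c-d < a$.
  If $c-d \leq f_1 < a$, then $b_1 = c$ and $c_2 \leq 0$, which Lemma \ref{lemmaRound} forbids.
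  So the condition $f_1 < a$ may be replaced by $f_1 < c-d$.
  The other conditions in Definition \ref{defB} depend on $a+s$ only modulo $d$.
  Hence $B(n)$ does not change when $(a, s)$ is replaced by $(c-d, 0)$, and (iii) follows from (i).
\end{proof}

\section{Discussion and Further Research}
\label{secFuture}

With $t = s = 0$, the cases $d = 1$ and $d = 2$ of Theorem \ref{thMain}
are Theorems \ref{thGordon} and \ref{thBressoud}.
With $t = 1$ and $s = 0$ they are the overpartition theorems of \cite{CSS1, CSS2}.

The formula in (ii) is asserted in \cite{Kur} also for overpartitions with $(d, s, a) = (2, 1, k)$.
To see that it fails, take $k = a = 3$ and $n = 1$, so that $M = 5$ and $c = 4$.
Both $1$ and $\overline{1}$ are counted by $B(1)$, so the left side is $2$.
Only $\overline{1}$ is counted by $A_4(1)$, so the right side is
\[
  A_4(1) - A_4(0) + A_2(0) - A_2(-1) = 1 - 1 + 1 - 0 = 1.
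\]
Part (iii) gives the right value, $B(1) = A_2(1) = 2$.
The cause is that $R_0(k+1)$ contains $H_1(-1)$ when $t = 1$.
This series is not zero, although no overpartition has $f_2 < -1$.

The proofs in \cite{Kur, LZ, KLRS} work with one-sided sums such as \eqref{eqFolded}.
There the two halves of the summand have to be separated, reindexed and matched with those of the next series.
In \cite{LZ, KLRS} the extreme value of the index also calls for an ``edge-matching'' identity.
In the bilateral form, the recurrence \eqref{eqRec} holds for all integers $c$, with no exceptional value,
and it comes directly from \eqref{eqReflect}.
The argument also shows where \eqref{eqHyp} comes from.
Steps of length $d$ must lead from $c$ to $0$ or $d/2$, where \eqref{eqOdd} closes the recurrence,
and this property must pass from $c$ to $k+1-c$ and, when $t = 1$, to $k-c$.

Lemma \ref{lemmaRound} also explains the identities with $d \geq 3$.
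Let $t = s = 0$, and let $h$ be a common divisor of $d$, $a$ and $k+1$.
Then all $b_i$ and $c_i$ are multiples of $h$, and they depend only on $g_i = \lfloor f_i/h \rfloor$.
The numbers $b_i/h$ and $c_i/h$ are the ones that \eqref{eqCaps} attaches to the frequencies $g_i$
for the parameters $d' = d/h$, $a' = a/h$ and $k' = (k+1)/h - 1$.
Furthermore, $f_i < c_i$ is equivalent to $g_i < c_i/h$.
The remainders $f_i - hg_i$ are unrestricted, so in the notation of \cite{Kur}
\[
  \sum_{n \geq 0} {}_dB^0_{k,a}(n) \, q^n
  = \frac{(q^h; q^h)_\infty}{(q; q)_\infty} \sum_{n \geq 0} {}_{d'}B^0_{k',a'}(n) \, q^{hn},
\]
where the last sum is $1$ if $k' = 1$.
Under \eqref{eqHyp} we may take $h = d$ for odd $d$ and $h = d/2$ for even $d$, so that $d' \leq 2$.
The multiple series of Andrews \cite{An74} and Bressoud \cite{Br80}, in base $q^h$,
then give multiple series for these counters.
The existence of such series for $d \geq 3$ was asked in \cite{Kur}.
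We have not addressed that question when \eqref{eqHyp} fails,
although Lemma \ref{lemmaRound} remains valid there and may be a useful starting point.

\end{document}
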